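\documentclass{ws-procs9x6}

\begin{document}

\title{The fate of the $\alpha$-vacuum \\
for arbitrary interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{
We prove that in three or more space-time dimensions a scalar field in an $\alpha$-vacuum other than the Bunch-Davies state admits no local perturbative self-interaction compatible with positivity, whatever the couplings, counterterms or time-ordering.  At finite coupling, a stress tensor forbids antipodal singularities, and a lower bound on the local energy makes every invariant scalar two-point function a superposition of Bunch-Davies functions, up to a constant.  Potentials that couple antipodal points survive only when they describe a Bunch-Davies theory in other variables.
}

In flat space the vacuum is singled out by the positivity of the energy, a criterion that applies equally to free and to interacting fields.  De Sitter space has no positive conserved energy, and its symmetries leave a free scalar field with a whole family of candidates, the $\alpha$-vacua.\cite{alpha}  Whether any of them besides the Bunch-Davies state survives an interaction has mostly been studied through examples.  Collins, Holman and Martin\cite{fate} found one loop divergences for polynomial potentials in four dimensions which the usual counterterms do not cancel, and related difficulties had been noticed in the self-energy.\cite{early}  Brunetti, Fredenhagen and Hollands\cite{bfh} then showed that the normal ordered square and stress tensor of the free field have infinite variance.  For pure Gaussian states of a free field on an ultrastatic slab, Fewster and Verch\cite{fv} proved that the Wick squares of all time derivatives have finite variance only if the state is Hadamard.  More recently, Miller\cite{miller} has argued against interacting $\alpha$-vacua on the ground that interactions break the symmetry which generates them.  In the other direction, renormalizable rules have been proposed that alter the time-ordering or couple antipodal points.\cite{tame,other}

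These works leave room for a cancellation among derivative couplings, for a more general subtraction, and for an $\alpha$-vacuum that exists at finite coupling although its perturbation series does not.  This note addresses these possibilities with four results.  The first is that every local field is at most linear in a field which is in an $\alpha$-vacuum, so that no field equation can have a nonlinear source.  The next two use neither a free field nor an expansion.  A stress tensor makes all correlators smooth at space-like separation, and if the local energy is bounded below, an invariant two-point function is built from Bunch-Davies modes alone.  The last result classifies the antipodal couplings that escape the first.

We work in $d+1$ dimensions with the Hubble constant set to one,
\begin{equation}
ds^2 = \frac{d\eta^2 - d\vec x^2}{\eta^2} , \qquad \eta<0 .
\label{metric}
\end{equation}
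The Bunch-Davies modes of a field obeying $(\nabla^2+m^2)\Phi=0$, with $m^2>0$, are
\begin{equation}
U_k(\eta) = \frac{(i\eta)^{d/2}}{\sqrt\pi} K_\nu(ik\eta)
\sim \frac{w(\eta)}{\sqrt k}\, e^{-ik\eta}
\Bigl[ 1 + \sum_{l\ge1} \frac{a_l}{(k\eta)^l} \Bigr] ,
\label{modes}
\end{equation}
where $k=|\vec k|$, $\nu^2=d^2/4-m^2$ and $w=(i\eta)^{(d-1)/2}/\sqrt2$.  The series is asymptotic as $k\to\infty$, holds for any real $m^2$, and may be differentiated term by term.  Write $U_k^+=U_k$, $U_k^-=U_k^*$ and $u^\pm_{\vec k}=U^\pm_k e^{i\vec k\cdot\vec x}$.  The antipode of $x$ is $x_A=(-\eta,\vec x)$, and our phase convention gives $u^\pm_{\vec k}(x_A)=u^\mp_{\vec k}(x)$.  The state $|\alpha\rangle$ is annihilated by the operators $a_{\vec k}$ in
\begin{equation}
\Phi(x) = \int\frac{d^d\vec k}{(2\pi)^d}
\bigl[ u^\alpha_{\vec k}\, a_{\vec k} + u^{\alpha*}_{\vec k} a^\dagger_{\vec k} \bigr] ,
\qquad
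u^\alpha_{\vec k} = N_\alpha \bigl[ u^+_{\vec k} + z\, u^-_{\vec k} \bigr] .
\label{field}
\end{equation}
Here $z=e^\alpha$, $|z|<1$ and $N_\alpha=(1-|z|^2)^{-1/2}$.  The Bunch-Davies state is $z=0$, and we call its Wightman function $G_E$.  For $z\ne0$ the Wightman function $G_\alpha$ is also singular on the antipodal cone $|\vec x-\vec x'|=-\eta-\eta'$, where $x$ and $x'$ are space-like separated.

By a field we shall mean a Hermitian operator-valued distribution on a Hilbert space.  The fields under discussion always share an invariant dense domain that contains the state.  Our first result does not assume that the field $J$ is covariant, that it is a polynomial, or that it preserves the Fock space of $\Phi$.

\medskip
\noindent (I) {\it Let $d\ge2$ and $z\ne0$.  Let $\Phi$ and $J$ be fields, tempered in $\vec x$, which commute with each other at space-like separation.  If the correlators of $\Phi$ alone in a state $|\alpha\rangle$ are those of the $\alpha$-vacuum, then for every $n\ge2$ the function}
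\begin{equation}
R_n(x;y_1,\ldots,y_n) =
\langle\alpha| [\cdots[J(x),\Phi(y_1)],\ldots,\Phi(y_n)] |\alpha\rangle
\label{Rn}
\end{equation}
{\it vanishes.}
\medskip

The mechanism is the interference of phases found in the one loop calculation.\cite{fate}  A vertex acting on $|\alpha\rangle$ creates pairs with large and nearly opposite momenta, and the part $u^+u^-$ of their amplitude does not oscillate.  We must show that locality makes $R_n$ a vertex, and that no vertex can avoid this term.

The first of these steps adapts the classical determination of the Borchers class of a free field.\cite{epstein}  The vectors generated by $\Phi$ from $|\alpha\rangle$ form a Fock space, on which the Klein-Gordon equation holds and $\Delta(x,y)=[\Phi(x),\Phi(y)]$ is a number.  Since Eq.~(\ref{Rn}) contains a single $J$, each $\Phi$ in it acts on such a vector, to the left or to the right.  Hence $R_n$ solves the Klein-Gordon equation in each $y_i$ and, by the Jacobi identity, is symmetric in them.  It vanishes if $y_1$, and therefore if any $y_i$, is space-like to $x$.

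A distributional solution of a wave equation is smooth in time, as a distribution in the remaining variables, and is fixed by its Cauchy data.\cite{hormander}  Apply this to the time differences $\eta_i-\eta$ one at a time.  The data of $R_n$ at $\eta_i=\eta$ are supported at $\vec y_1=\cdots=\vec y_n=\vec x$, so they are locally finite sums of derivatives of $\delta$-functions.  These are just the data of derivatives of $\Delta$.  For $x$ in any relatively compact region we thus have $R_n=C(\Delta(\cdot,y_1),\ldots,\Delta(\cdot,y_n))$, where
\begin{equation}
C(v_1,\ldots,v_n) = \sum c^{\mu_1\cdots\mu_n}(x)\,
\partial_{\mu_1}v_1(x)\cdots\partial_{\mu_n}v_n(x) .
\label{vertex}
\end{equation}
The sum is finite, the coefficients are distributions, and each $\partial_\mu$ is a partial derivative, of order $|\mu|$, containing $\partial_\eta$ at most once.  We call such an expression a vertex, and call it nonzero if one of its coefficients is.

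A creation operator whose wave packet is smooth and compactly supported away from $\vec k=0$ is itself a smeared $\Phi$.  Because $\langle\alpha|a^\dagger_{\vec k}=0$, Eq.~(\ref{Rn}) determines the amplitude
\begin{equation}
F_n \equiv \langle\alpha| J(f)\, a^\dagger_{\vec k_1}\cdots a^\dagger_{\vec k_n} |\alpha\rangle
= \int f\, C(u^\alpha_{\vec k_1},\ldots,u^\alpha_{\vec k_n})
\label{Fn}
\end{equation}
for any test function $f$ supported in our region.  Bessel's inequality requires
\begin{equation}
\frac{1}{n!}\int\prod_{i=1}^n\frac{d^d\vec k_i}{(2\pi)^d}\, |F_n|^2
\le \langle\alpha|J(f)J(f)^\dagger|\alpha\rangle < \infty .
\label{bessel}
\end{equation}

It will be useful later to estimate a slightly more general amplitude,
\begin{equation}
F_n = \sum_{\sigma_i=\pm} \int f\,
C^{\sigma_1\cdots\sigma_n}(u^{\sigma_1}_{\vec k_1},\ldots,u^{\sigma_n}_{\vec k_n}) ,
\label{signed}
\end{equation}
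where the vertices are symmetric under simultaneous permutations of signs and arguments.  {\it If $d\ge2$ and some vertex whose signs are not all equal is nonzero, then there are $f$ and $c>0$ such that, for all large $\Lambda$,}
\begin{equation}
\int_{k_i\le\Lambda} \prod_{i=1}^n d^d\vec k_i\, |F_n|^2 \ge
\left\{ \begin{array}{ll}
c\,\Lambda^{d-2} , & \quad d\ge3 , \\
c\,\ln\Lambda , & \quad d=2 .
\end{array} \right.
\label{growth}
\end{equation}
In Eq.~(\ref{Fn}) each $C^{\sigma_1\cdots\sigma_n}$ is $N_\alpha^nC$ times a power of $z$.  For $z\ne0$ and $n\ge2$, Eq.~(\ref{growth}) contradicts Eq.~(\ref{bessel}) unless $C=0$.  Thus (I) follows once this estimate is proved.

To prove it, we first dispose of the legs $3,\ldots,n$.  At a fixed $x$ the quantities $\partial_\mu u^\sigma_{\vec k}(x)$ are linearly independent functions of $\vec k$.  Indeed, a relation among them reads
\begin{equation}
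\sum_{\sigma=\pm}\bigl[ A_\sigma(\vec k)\,U^\sigma_k
+ A'_\sigma(\vec k)\,\partial_\eta U^\sigma_k \bigr] = 0
\end{equation}
with polynomials $A_\sigma$ and $A'_\sigma$.  Along a ray in $\vec k$ the two terms are $e^{\mp ik\eta}$ times asymptotic series in $k$, so each series vanishes separately.  If $A_\sigma$ and $A'_\sigma$ were not both zero, the terms of highest degree in $A_\sigma-i\sigma kA'_\sigma$ would have to cancel.  This is impossible, since $|\vec k|$ is not a rational function for $d\ge2$.

For any finite set of labels $(\mu,\sigma)$ we can therefore choose equally many momenta so that the matrix $\partial_\mu u^\sigma_{\vec k}$ is invertible at $x$, and hence near $x$.  The independence then also holds with distributions as coefficients.  Using it on one leg at a time, we find $\vec k_3,\ldots,\vec k_n$ for which
\begin{eqnarray}
B(v,v') &\equiv& \sum_{\sigma_3,\ldots,\sigma_n}
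C^{+-\sigma_3\cdots\sigma_n}(v,v',u^{\sigma_3}_{\vec k_3},\ldots,u^{\sigma_n}_{\vec k_n})
\nonumber \\
&=& \sum b^{\mu\mu'}(x)\,\partial_\mu v\,\partial_{\mu'}v'
\end{eqnarray}
is nonzero.  Let $\ell$ be the largest value of $|\mu|+|\mu'|$ with $b^{\mu\mu'}\ne0$.

Next make the first two momenta large.  Set $\vec k_1=\vec p_1$ and $\vec k_2=-\vec p_2$, where $\vec p_{1,2}=r\vec n\pm\vec k/2$ and $|\vec n|=1$.  By Eq.~(\ref{modes}),
\begin{equation}
\frac{B(u^+_{\vec k_1},u^-_{\vec k_2})}{u^+_{\vec k_1}u^-_{\vec k_2}}
\sim \sum_{j\le\ell} r^j S_j(x,\vec n,\vec k) ,
\qquad r\to\infty ,
\label{symbol}
\end{equation}
uniformly in $\vec n$ and for bounded $\vec k$.  A term of the left side that is homogeneous of degree $\ell'$ in the momenta contributes to $S_j$ a homogeneous polynomial in $\vec k$ of degree $\ell'-j$.  So $S_j$ is a polynomial in $\vec k$, and its part of degree $\ell-j$ comes entirely from
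\begin{equation}
S^{\rm top} = \sum_{|\mu|+|\mu'|=\ell} b^{\mu\mu'}\,
(-ip_1,i\vec p_1)_\mu\,(ip_2,-i\vec p_2)_{\mu'} ,
\end{equation}
where a subscript $\mu$ denotes the monomial corresponding to $\partial_\mu$.

We claim that $S_j\ne0$ for some $j\ge0$.  Otherwise $S^{\rm top}$, smeared with any test function of $x$, would tend to zero as $r\to\infty$ at fixed $\vec k$, uniformly in $\vec n$.  Take any two non-parallel null vectors $P_i=(p_i,\vec p_i)$ in Minkowski space.  Their mean $\bar P$ is time-like, their difference $D=P_1-P_2$ is orthogonal to it, and $\bar P^2=-D^2/4$.  Since $d\ge2$, there is a vector $E$ orthogonal to both with $E^2=-\bar P^2$.  The vectors
\begin{equation}
P_{1,2}(s) = \bar P\cosh s + E\sinh s \pm D/2
\end{equation}
are future-directed and null, have a constant difference, and go to infinity as $s\to\pm\infty$.  On this curve $S^{\rm top}$ is a polynomial in $e^s$ and $e^{-s}$ that tends to zero at both ends.  It therefore vanishes, in particular at $s=0$, and so $S^{\rm top}$ is identically zero.  But the functions $1$, $p_1$, $p_2$ and $p_1p_2$ are independent over the polynomials in $\vec p_1$ and $\vec p_2$, again because $|\vec p|$ is not rational.  All the $b^{\mu\mu'}$ of order $\ell$ would vanish, contrary to the definition of $\ell$.

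Now let $j\ge0$ be the largest index for which $S_j$ is not identically zero, allowing $\vec k_3,\ldots,\vec k_n$ to vary as well.  The terms of Eq.~(\ref{signed}) with $\sigma_1\sigma_2$ equal to $+-$ and $-+$ are exchanged by $\vec n\to-\vec n$.  Their sum is $r^{j-1}[\,\int fL+O(1/r)]$, where
\begin{equation}
L = |w|^2 e^{i\vec k\cdot\vec x}\Bigl[
e^{-i\eta\,\vec n\cdot\vec k}S_j(x,\vec n,\vec k)
+ e^{i\eta\,\vec n\cdot\vec k}S_j(x,-\vec n,\vec k) \Bigr] .
\end{equation}
These two terms cannot cancel identically.  If they did, we could multiply the bracket by $e^{i\eta\,\vec n\cdot\vec k}$ and apply a high power of $\vec n\cdot\partial_{\vec k}$ to remove the first.  The same power of $\vec n\cdot\partial_{\vec k}+2i\eta$ would then annihilate $S_j(x,-\vec n,\vec k)$, although for $\eta\ne0$ this operator is invertible on polynomials.  We can thus choose $f$ so that $|\int fL|$ is bounded away from zero on a compact set of $(\vec n,\vec k,\vec k_3,\ldots,\vec k_n)$ of positive measure.

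The terms with $\sigma_1=\sigma_2$ are removed by averaging over $r$.  They consist of fixed distributions applied to functions $e^{\mp2ir\eta}\,a(r,x)$, where $a$ and its $x$-derivatives grow at most as a power of $r$, which each $r$-derivative lowers by one.  Take a smooth nonzero $h\ge0$ supported in $[1,2]$.  Since $\eta$ stays away from zero on the support of $f$, integration by parts shows that the averages of these functions against $h(r/\Lambda)$ fall faster than any power of $\Lambda$, together with all their $x$-derivatives.  Hence, uniformly on our compact set,
\begin{equation}
\int\frac{dr}{\Lambda}\,h(r/\Lambda)\,F_n
= \Lambda^{j-1}\Bigl[ \int dt\,h(t)\,t^{j-1}\int fL + O(1/\Lambda) \Bigr] .
\end{equation}
The Cauchy-Schwarz inequality gives $\int_\Lambda^{2\Lambda}dr\,|F_n|^2\ge c\Lambda^{2j-1}$.  With the factor $r^{d-1}$ from the measure, the shell $\Lambda\le r\le2\Lambda$ contributes at least a constant times $\Lambda^{d-2+2j}$.  Summing over dyadic shells proves Eq.~(\ref{growth}), and with it (I).

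In four dimensions the cases $j=0$ and $j=2$ reproduce the linear and fifth power divergences known for $\Phi^2$ and the stress tensor.\cite{bfh}  Equation~(\ref{growth}) shows that no choice of couplings does better than the linear one.  The condition $d\ge2$ is also sharp.  For $d=1$ the singularities of $G_\alpha$ are logarithmic, so all products of Wightman functions are locally integrable and every Wick power exists as a local field.

To see what (I) means for interactions, consider any expansion in a coupling $\lambda$ that reduces to the $\alpha$-vacuum at $\lambda=0$.  Collect on the left the terms of the field equation that are at most linear,
\begin{equation}
\bigl[ \nabla^2+m^2+\lambda{\mathcal D}_\lambda \bigr]\Phi_\lambda + \lambda c_\lambda
= \lambda^qJ_\lambda ,
\label{eom}
\end{equation}
so that the nonlinear terms begin at order $q$.  A successful renormalization must make the correlators of $\Phi_\lambda$ and $J_\lambda$ formal power series in $\lambda$ whose coefficients are distributions, tempered in $\vec x$.\footnote{No separate definition of a composite operator is presupposed.  By Eq.~(\ref{eom}) the correlators of $J_\lambda$ follow from those of $\Phi_\lambda$, and we ask only that each use of the field equation on an external leg supply a factor of $\lambda^q$.}  They must also be Hermitian, local and positive, the last meaning that the first nonzero coefficient of any $\langle X^\dagger X\rangle$ is positive.  The terms of order $\lambda^0$ are then positive in the ordinary sense, so the Wightman reconstruction represents them by fields $\Phi$ and $J$ to which (I) applies.

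If a Lagrangian gives a leading source of degree $n\ge2$, then $R_n$ is its classical vertex evaluated on free solutions, since operator ordering affects only terms with fewer fields.  This vertex must vanish, at whatever order $q$ it enters and however many derivatives it carries.  The argument makes no reference to a regulator, to a time-ordering, or to corrections to the state.  A non-local counterterm may well make $\langle JJ\rangle$ finite, but any finite value violates the inequality in Eq.~(\ref{bessel}).

We now leave perturbation theory.  Consider scalar fields $O_i$, elementary or composite, in an arbitrary theory, and let $\Omega$ be a vector in their common domain.  A {\it local charge\/} for a Killing vector $\xi$ at a point $x$ is a symmetric operator $Q$ that preserves the domain and satisfies
\begin{equation}
[Q,O_i(y)] = -i\,\xi^a\partial_aO_i(y)
\label{charge}
\end{equation}
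for $y$ near $x$.  We say that the theory has local charges if, for every $\xi$, every $x$ and every neighborhood of $x$, there is such a $Q$ that commutes with the fields at points space-like to that neighborhood.  This is the case when a stress tensor obeying its usual Ward identity is among the local fields.  One integrates $T_{ab}\xi^b$ over a small piece of a time slice, with a smooth cutoff, and averages over nearby slices.  The assumption includes the finiteness of all moments of $Q$ in $\Omega$.

\medskip
\noindent (II) {\it In a theory with local charges, $\langle\Omega|O_1(x_1)\cdots O_n(x_n)|\Omega\rangle$ is smooth wherever the points are mutually space-like.}
\medskip

No invariance of $\Omega$ and no condition on the spectrum are needed.  Fix such a configuration and a nonzero covector $\zeta=(\zeta_1,\ldots,\zeta_n)$ there, with $\zeta_i\ne0$, say.  The Killing vectors span each tangent space, so we may choose $\xi$ with $\xi\cdot\zeta_i>0$ at $x_i$, and coordinates near $x_i$ in which $\xi=\partial_t$.  Let $\zeta$ vary in a narrow cone, in which the $t$-component $\omega$ of $\zeta_i$ is comparable to $|\zeta|$.  Choose a local charge at $x_i$ that commutes with the other fields, take a product $\chi$ of cutoffs of small support, and define
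\begin{equation}
X_j = \int dx\; e^{i\zeta\cdot x}\,\bigl[(i\partial_t)^j\chi\bigr]\,
O_1(x_1)\cdots O_n(x_n) .
\end{equation}
Writing $\delta X=[Q,X]$, Eq.~(\ref{charge}) becomes
\begin{equation}
\delta X_j = -\omega X_j + X_{j+1} .
\label{ladder}
\end{equation}
The $2n$-point functions have finite order on a compact set.  Hence $\|X_j\Omega\|$ and $\|X_j^\dagger\Omega\|$ are $O(\omega^\kappa)$, with an exponent $\kappa$ that does not depend on $j$.

Let $Q_L$ and $Q_R$ denote multiplication by $Q$ on the left and on the right, so that $\delta=Q_L-Q_R$.  For a positive integer $a$, each term in the binomial expansion of $\delta^{2a-1}$ has at least $a$ factors of $Q_L$ or at least $a$ factors of $Q_R$.  Substitute $Q_R=Q_L-\delta$ in the terms of the first kind and $Q_L=Q_R+\delta$ in the rest.  This gives
\begin{equation}
\delta^{2a-1} = \sum_{b=0}^{a-1}
\bigl[ c_b\,Q_L^{2a-1-b} + c'_b\,Q_R^{2a-1-b} \bigr]\,\delta^b
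\end{equation}
with numerical coefficients.  In an expectation value the powers of $Q$ act directly on $\Omega$ and give vectors independent of $\omega$.  It follows that $\langle\delta^{2a-1}X_j\rangle=O(\omega^{\kappa+a-1})$.  Evaluating the same quantity with Eq.~(\ref{ladder}) and dividing by $(-\omega)^{2a-1}$, we obtain
\begin{equation}
\langle X_j\rangle = -\sum_{l=1}^{2a-1}{2a-1\choose l}
\frac{\langle X_{j+l}\rangle}{(-\omega)^l} + O(\omega^{\kappa-a}) .
\end{equation}
If all the $\langle X_j\rangle$ are $O(\omega^s)$, then taking $a$ large shows that all are $O(\omega^{s-1})$.  Starting from $s=\kappa$, we conclude that the localized Fourier transform $\langle X_0\rangle$ falls faster than any power throughout the cone.  The direction $\zeta$ was arbitrary, so the wave front set is empty at this configuration,\cite{hormander} which proves (II).

Thus no state in which the stress tensor exists can retain the antipodal singularity of $G_\alpha$, even in a softened form, at any coupling.  To identify the state that remains we need a sign for the energy, although only locally.

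\medskip
\noindent (III) {\it Let $d\ge2$, and let $O$ be a scalar field on the whole of de Sitter space, covariant under a unitary representation of the connected isometry group that leaves $\Omega$ invariant.  Suppose that some Killing vector, at some point where it is time-like and future-directed, has a local charge that is bounded below.  Then, in the region of Eq.~(\ref{metric}),}
\begin{equation}
\langle\Omega|O(x)O(x')|\Omega\rangle
= c + \int_{m^2>0}\rho(dm^2)\,G_E(x,x';m^2) ,
\label{KL}
\end{equation}
{\it where $c\ge0$ and $\rho$ is a positive measure.}
\medskip

Earlier derivations of Eq.~(\ref{KL}) assume the Bunch-Davies state or its analyticity,\cite{KL} whereas here that property of the two-point function is the conclusion.  The proof begins with a converse to Fewster's derivation of energy inequalities from the Hadamard condition.\cite{qei}\footnote{A link in this direction was known for static space-times with compact space.  There an energy inequality yields the existence of a passive state, while mixtures of ground and thermal states obey a microlocal spectrum condition.\cite{passive}  Neither step is available here without a global time-like Killing vector.}

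By symmetry we may take the point in question to lie in the region of Eq.~(\ref{metric}).  Add a constant to $Q$ so that $Q\ge0$, which makes all its powers non-negative on the domain, and form the $X_j$ from the single field $O$.  Equation~(\ref{ladder}) reads $(Q+\omega)X_j=X_jQ+X_{j+1}$.  For every positive integer $s$ we therefore have
\begin{eqnarray}
\omega^s\|X_0\Omega\|^2
&\le& \langle X_0\Omega|(Q+\omega)^s|X_0\Omega\rangle
\nonumber \\
&\le& \sum_{j=0}^s{s\choose j}\,\|X_j^\dagger X_0\Omega\|\;\|Q^{s-j}\Omega\| .
\end{eqnarray}
The right side grows at most as a power of $\omega$ fixed by the order of the four-point function, and independent of $s$.  So the localized Fourier transform of the vector $O(x)\Omega$ falls faster than any power in all directions with $\xi\cdot\zeta>0$.  This property is independent of the coordinates, for vector-valued distributions as for ordinary ones.\cite{svw}  The covector $d\eta-dx^1$ is such a direction.  Hence, for a nonzero cutoff $\chi\ge0$ of small support,
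\begin{equation}
\lim_{\omega\to\infty}\omega\,\|O(g_\omega)\Omega\|^2 = 0 ,
\qquad g_\omega=\chi\,e^{i\omega(\eta-x^1)} .
\label{decay}
\end{equation}

We next separate the masses.  The vectors $O(f)\Omega$ are smooth vectors of the group, on which the quadratic Casimir operator acts by $f\to-\nabla^2f$.  This operator is essentially self-adjoint on the smooth vectors of any unitary representation,\cite{nelson} and it commutes with the group.  Diagonalize it on the closed span of the $O(f)\Omega$.  By the nuclear spectral theorem,\cite{gelfand} a continuous linear map from test functions into a direct integral is an integral of continuous linear maps into the fibers.  The two-point function is therefore $\int\rho_0(dm^2)\,W_{m^2}$, with $\rho_0$ a positive measure on the real line and each $W_{m^2}$ a distribution of positive type.  For almost every $m^2$ it is invariant and solves the Klein-Gordon equation in both arguments, since by continuity it suffices to check these properties on countably many test functions and group elements.

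Invariance under spatial translations and the Bochner-Schwartz theorem express $W_{m^2}$ through a positive measure in $\vec k$.  Away from $\vec k=0$ we expand its time dependence in $U^\pm_k$.  Rotations and dilations act transitively on these momenta, and $u^\sigma_{\vec k}(s\eta,s\vec x)=s^{d/2}u^\sigma_{s\vec k}(\eta,\vec x)$, so the measure is a constant matrix times $d^d\vec k$.  The part at $\vec k=0$ has the form $\sum_iv_i(\eta)v_i^*(\eta')$, where the $v_i$ are combinations of $|\eta|^{d/2\pm\nu}$, with a logarithm if $\nu=0$.  Dilation invariance makes $\sum_i|v_i|^2$ constant.  The $v_i$ are then bounded, so they are constants, and they vanish unless $m^2=0$.  Thus
\begin{equation}
W_{m^2}(x,x') = c_{m^2} + \sum_{\sigma,\sigma'}M_{\sigma\sigma'}
\int\frac{d^d\vec k}{(2\pi)^d}\,u^\sigma_{\vec k}(x)\,u^{\sigma'*}_{\vec k}(x') ,
\label{fiber}
\end{equation}
where $c_{m^2}\ge0$, the $2\times2$ matrix $M$ is non-negative, and the sum is understood to be taken inside the integral.

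Smear Eq.~(\ref{fiber}) with $g^*_\omega$ and $g_\omega$.  The integrand $\sum M_{\sigma\sigma'}\gamma^*_\sigma\gamma_{\sigma'}$, with $\gamma_\sigma=\int g_\omega u^{\sigma*}_{\vec k}$, is non-negative.  We thus obtain a lower bound by keeping only $\vec k=-\omega\vec e_1+\vec l$ with $|\vec l\,|\le\epsilon$.  There Eq.~(\ref{modes}) shows that $\gamma_+$ falls faster than any power of $\omega$, while
\begin{equation}
\sqrt\omega\,\gamma_-\to\int\chi\,w\,e^{i(l_1\eta-\vec l\cdot\vec x)} .
\end{equation}
This limit is nonzero for small $\epsilon$, since $\chi\ge0$ and $w$ has a constant phase.  So $\liminf\omega W_{m^2}(g^*_\omega,g_\omega)$ is at least a positive constant times $M_{--}$.  Fatou's lemma and Eq.~(\ref{decay}) give $M_{--}=0$ for almost every $m^2$, and positivity then gives $M_{+-}=M_{-+}=0$.  For $m^2\le0$ we have $\nu\ge d/2$, so $|U_k|^2\sim k^{-2\nu}$ is not integrable at the origin and $M_{++}$ vanishes too.  What remains is Eq.~(\ref{KL}) with $\rho=M_{++}\rho_0$, which proves (III).

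The minimally coupled free field in the Bunch-Davies state meets the hypotheses of (III).\cite{qei}  The lower bound cannot be omitted.  The complex conjugate theory, whose modes are $u^-_{\vec k}$, has local charges that are bounded above instead, and it violates Eq.~(\ref{KL}).

There remains the proposal that the theory should share the antipodal non-locality of the state.\cite{fate,tame,other}  Define
\begin{equation}
\varphi(x) = \frac{\Phi(x)-z\,\Phi(x_A)}{N_\alpha(1-z^2)} ,
\end{equation}
so that $[\varphi(x),a^\dagger_{\vec k}]=u^+_{\vec k}(x)$ and $[\varphi(x_A),a^\dagger_{\vec k}]=u^-_{\vec k}(x)$.  For real $z$ this is a Hermitian free field whose correlators in $|\alpha\rangle$ are those of the Bunch-Davies state.  That such a non-local change of variables produces a consistent theory is known.\cite{other}  The following result shows how little else is possible.

\medskip
\noindent (IV) {\it Let $d\ge2$, and let $J$ be a normal ordered polynomial in $\Phi(x)$, $\Phi(x_A)$ and their derivatives, with real smooth coefficients, from which higher time derivatives have been eliminated by the free equation.  Then $J(f)|\alpha\rangle$ has finite norm for all $f$ if and only if no monomial of $J$ contains both $\varphi(x)$ and $\varphi(x_A)$.  If $z$ is not real, such a $J$ is at most quadratic.}
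\medskip

Written in terms of $\varphi$, the part of $J$ of degree $n$ has the amplitude of Eq.~(\ref{signed}), with its coefficients as the vertices.  A mixed monomial gives an infinite norm by Eq.~(\ref{growth}).  An unmixed one carries the phase $e^{\mp i(k_1+\cdots+k_n)\eta}$, so integration by parts in $\eta$ makes its amplitude fall faster than any power.  Small momenta are harmless because $m^2>0$.

For the last assertion, fix the derivative indices of the terms of degree $n$.  In the basis $(\Phi(x),\Phi(x_A))$ their coefficients form a real tensor, which by the first assertion equals $a\,(1,-z)^{\otimes n}+b\,(-z,1)^{\otimes n}$.  Equating this to its conjugate gives a linear relation among the $n^{\rm th}$ powers of four vectors with slopes $-z$, $-1/z$, $-z^*$ and $-1/z^*$.  These slopes are distinct when $z$ is not real and $|z|<1$.  By the Vandermonde determinant the four powers are independent for $n\ge3$, so $a=b=0$, which proves (IV).

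As an application, take a general real polynomial potential $V(\Phi(x),\Phi(x_A))$, which we may suppose symmetric in its arguments.\cite{tame}  Its two first derivatives are the sources of the field at $x$ and at $x_A$, so finite variance requires both to be unmixed.  A mixed monomial of degree three or more has a mixed first derivative.  The terms of $V$ of these degrees are therefore unmixed.  If $z$ is not real they vanish, by the argument just given.  If $z$ is real they have the form $V_0(\varphi(x))+V_0(\varphi(x_A))$, which is an ordinary local interaction of a field in the Bunch-Davies state.

These results have definite limits.  Statements (II) and (III) constrain any theory that satisfies their hypotheses, but they do not construct one, and for an interacting theory the lower bound on the local energy remains an assumption.  Statement (III) concerns two-point functions and does not prove that the full state is unique.  Statement (IV) concerns Hermitian operators, rather than diagrammatic rules that lack such a realization.  None of them excludes a state that resembles an $\alpha$-vacuum only below some momentum.  For an exact $\alpha$-vacuum in three or more dimensions, however, the divergence found at one loop reflects a conflict among locality, positivity and interaction which no renormalization can remove.

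\end{document}
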